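\documentclass[12pt, twoside, leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tp}{\operatorname{tp}}

\begin{document}
\baselineskip=17pt

\title{Characterizing Structures with\\ Computable Scott Sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We turn the effective version of Montalb\'an's theorem, due to Alvir, Knight, and McCoy \cite{AKM}, into an equivalence. For every computable $\alpha\geq 2$, a countable structure has a computable $\Pi_\alpha$ Scott sentence iff it has a computable $\Sigma_{<\alpha}$ \emph{Scott tree}. (This answers Problem 4 of \cite{AKM}.) We also show that a countable structure has a computable $\Sigma_{\alpha+1}$ Scott sentence iff some expansion by finitely many constants has a computable $\Pi_\alpha$ one, and we deduce a criterion for computable $d$-$\Sigma_\alpha$ Scott sentences. These results do not require a computable copy. For rigid computable structures, among others, a computable $\Pi_{\beta+1}$ Scott sentence exists iff there is a c.e.\ family of computable $\Sigma_\beta$ formulas, ranked by a computable ordinal, in which the least ranked formulas true of a tuple define its orbit. We show that this simpler criterion fails in general. Finally, we give a fully effective form of D.\ Miller's separation theorem, and we characterize all finitely generated groups with a computable $d$-$\Sigma_2$ Scott sentence.
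\end{abstract}

\section{Introduction}

Recall the hierarchy of $L_{\omega_1\omega}$-formulas. The $\Sigma_0$ and $\Pi_0$ formulas are the finitary quantifier-free ones. For $\alpha>0$, a $\Sigma_\alpha$ formula has the form $\bigvee_i(\exists\bar u_i)\psi_i$ with each $\psi_i$ in $\Pi_{<\alpha}$, and $\Pi_\alpha$ formulas are defined dually. Conjoining a $\Sigma_\alpha$ formula with a $\Pi_\alpha$ formula gives a $d$-$\Sigma_\alpha$ formula. We write $neg(\psi)$ for the negation of $\psi$, put in normal form. A formula is \emph{computable} if its conjunctions and disjunctions are hereditarily c.e.; see \cite{AK}.

By a theorem of Scott \cite{Scott}, every countable structure is the only countable model, up to isomorphism, of some sentence, called a \emph{Scott sentence}. Montalb\'an \cite{Montalban} determined when this sentence can be taken to be $\Pi_{\beta+1}$.

\begin{thm}[Montalb\'an]
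For $1\leq\beta<\omega_1$, a countable structure has a $\Pi_{\beta+1}$ Scott sentence iff all of its automorphism orbits are $\Sigma_\beta$-definable.
\end{thm}

Alvir, Knight, and McCoy \cite{AKM} made one direction effective.

\begin{thm}[Alvir--Knight--McCoy]\label{AKMthm}
For computable $\alpha\geq2$, every orbit in a structure with a computable $\Pi_\alpha$ Scott sentence has a computable $\Sigma_{<\alpha}$ definition.
\end{thm}

They showed that the converse fails, even for computable structures. They also gave a sufficient condition. A \emph{Scott family} is a set of formulas, here always without parameters, such that every tuple satisfies one of them and each of them holds on at most one orbit. A computable structure with a c.e.\ Scott family of computable $\Sigma_\beta$ formulas has a computable $\Pi_{\beta+1}$ Scott sentence. Problem~4 of \cite{AKM} asks for a condition on computable structures that is both necessary and sufficient.

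Later work showed how far the effective theory is from the classical one. A computable structure with a $\Pi_\alpha$ Scott sentence has a computable $\Pi_{2\alpha}$ one. This is optimal, by Alvir, Csima, and Harrison-Trainor \cite{ACH} for $\alpha=2$, Harrison-Trainor \cite{HT} for finite $\alpha$, and Andrews, Gonzalez, and Zhu \cite{AGZ} in general. Moreover, the index set of the structures with a computable $\Pi_2$ Scott sentence is $\Pi^1_1$-complete, by \cite{ACH} and, independently, Knight, Lange, and McCoy \cite{KLM}. So Problem~4 has no hyperarithmetical answer, and any answer must involve something like well-foundedness. We give an answer of this kind.

In Section 2, we prove that a countable structure has a computable $\Pi_\alpha$ Scott sentence iff it has a computable $\Sigma_{<\alpha}$ Scott tree (Theorem \ref{main}). This is a computable tree of formulas in which each formula is covered by its successors, and every infinite path narrows down to one orbit and generates a realized type. The theorem has the same range as Theorem \ref{AKMthm}. In particular, it covers limit $\alpha$, where even the non-effective converse of Theorem \ref{AKMthm} is false.

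In Section 3, we prove that $\A$ has a computable $\Sigma_{\alpha+1}$ Scott sentence iff some $(\A,\bar c)$ has a computable $\Pi_\alpha$ Scott sentence (Theorem \ref{param}). As a result, Scott trees characterize each of the complexities computable $\Pi_\alpha$, computable $d$-$\Sigma_\alpha$, and computable $\Sigma_{\alpha+1}$, for all computable $\alpha\geq2$.

In Section 4, we replace the tree by a Scott family with ordinal ranks, and we determine exactly when this can be done for a computable structure (Theorem \ref{ranked}). The same method improves the effective separation theorem of \cite{AKM}, making the separator computable (Theorem \ref{sep}). In Section 5, we show that three natural simplifications of Theorem \ref{main} are false. In Section 6, we extend the characterization in \cite{AKM} of the finitely generated groups with a computable $d$-$\Sigma_2$ Scott sentence to groups that need not be computable.

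Throughout, $L$ is a computable language, and structures are countable and non-empty. We allow finite structures. This makes no difference for Scott sentences of infinite structures at the complexities considered here, since a computable $\Pi_2$ sentence says that the universe is infinite. When a computable ordinal is fixed, so is a notation for it, and smaller ordinals are given by the notations below that one.

\section{Reversing the theorem of Alvir, Knight, and McCoy}

Fix a computable ordinal $\alpha\geq2$.

\begin{defn}\label{treedef}
A \emph{computable $\Sigma_{<\alpha}$ Scott tree} for $\A$ consists of uniformly computable trees $T_n\subseteq\omega^{<\omega}$, for $n\in\omega$, and formulas $\varphi_\sigma(x_1,\dots,x_n)$, computed from $n$ and $\sigma\in T_n$. The formulas at depth $k$ in $T_n$ are all computable $\Sigma_\beta$, for some $\beta<\alpha$ computed from $n$ and $k$. For each $n$, we require the following.
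\begin{enumerate}
\item[(T1)] The formula at the root is $\top$. In $\A$, each $\varphi_\sigma$ is equivalent to the disjunction of the formulas at the immediate successors of $\sigma$.
\item[(T2)] On every infinite path, some formula holds on at most one orbit of $\A$.
\item[(T3)] For every infinite path, there is an $n$-tuple $\bar a$ in $\A$ such that each computable $\Sigma_{<\alpha}$ formula true of $\bar a$ is a logical consequence of some formula on the path.
\end{enumerate}
\end{defn}

By (T1), every tuple of $\A$ satisfies all formulas on some infinite path. By (T2), one of these defines its orbit. So (T1) and (T2) already give the conclusion of Theorem \ref{AKMthm}.

\bigskip
\noindent\textbf{Basic formulas}. We use a Morleyization. Let $L^*$ be $L$ together with a predicate $R_\theta$ for each index of a computable $\Pi_\gamma$ formula $\theta(\bar u)$, where $\gamma\geq1$ and $\gamma+1<\alpha$. For finitary quantifier-free $\theta$, let $R_\theta$ mean $\theta$. For $\theta=\bigwedge_i(\forall\bar v_i)\theta_i$, take the axiom
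\[(\forall\bar u)\Big[\neg R_\theta(\bar u)\leftrightarrow\bigvee_i(\exists\bar v_i)R_{neg(\theta_i)}(\bar u,\bar v_i)\Big].\]
By induction on $\gamma$, these axioms hold just when each $R_\theta$ is interpreted by $\theta$. We identify each $L$-structure with this expansion.

A \emph{basic} formula is a finitary existential $L^*$-formula, that is, one built from quantifier-free formulas using $\wedge$, $\vee$, and $\exists$. For $1\leq\beta<\alpha$, it has \emph{level} $\beta$ if $\theta$ is $\Pi_{<\beta}$ for each $R_\theta$ that it mentions. We can compute a level for each basic formula. A basic formula of level $\beta$ translates effectively into a computable $\Sigma_\beta$ formula of $L$, with which we identify it. Conversely, a computable $\Sigma_\beta$ formula is a c.e.\ disjunction of basic formulas of level $\beta$. In particular, an orbit with a computable $\Sigma_{<\alpha}$ definition has a basic definition. The \emph{type} $\tp(\bar a)$ is the set of basic formulas true of $\bar a$.

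If $\varphi(\bar x)$ is computable $\Pi_\alpha$, then its conjunction with the axioms above can be written effectively as
\begin{equation}\tag{$*$}
\bigwedge_i(\forall\bar u_i)\bigvee_j\eta_{i,j}(\bar x,\bar u_i),
\end{equation}
where the $\eta_{i,j}$ are basic, with a level that is computed from $i$ alone.

\bigskip
\noindent\textbf{Rules}. A \emph{rule} $F\Rightarrow\G$ is given by a canonical index for a finite set $F$ and a c.e.\ index for a family $\G$ of finite sets. A set $p$ \emph{obeys} the rule if either $F\not\subseteq p$, or $G\subseteq p$ for some $G\in\G$. A \emph{system} is a computable sequence of rules. For systems on basic formulas, we also require that a common level for all formulas in the $k$th rule can be computed from $k$. This is automatic if $\alpha$ is a successor.

\begin{thm}\label{main}
For any countable $L$-structure $\A$ and any computable $\alpha\geq2$, the following are equivalent:
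\begin{enumerate}
\item $\A$ has a computable $\Pi_\alpha$ Scott sentence,
\item all orbits of $\A$ have computable $\Sigma_{<\alpha}$ definitions, and, uniformly in $n$, there is a system obeyed by exactly the types of the $n$-tuples of $\A$,
\item $\A$ has a computable $\Sigma_{<\alpha}$ Scott tree.
\end{enumerate}
\end{thm}

We need four lemmas. The first is an effective form of the fact that the existential types of a $\Pi_2$ theory form a quasi-Polish space; see Chen \cite{Chen}.

\begin{lem}\label{rules}
From a computable $\Pi_\alpha$ formula $\varphi(\bar x)$, we can compute a system that is obeyed by exactly the types of the tuples satisfying $\varphi$ in countable structures. Moreover, a set that obeys the systems for both $\varphi(\bar x)$ and $\varphi'(\bar x)$ is the type of a tuple satisfying $\varphi\wedge\varphi'$.
\end{lem}

\begin{proof}
Put $\varphi$ in the form $(*)$. We take two kinds of rules on basic formulas in $\bar x$.
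\begin{enumerate}
\item[(a)] If $\psi_1\wedge\dots\wedge\psi_k\vdash\chi_1\vee\dots\vee\chi_l$ in first order logic for $L^*$, where $k,l\geq0$, we take the rule saying that if all $\psi_m$ are in $p$, then some $\chi_m$ is in $p$.
\item[(b)] For each $i$, each quantifier-free $q(\bar x,\bar y)$, and each tuple $\bar t$ of terms in $\bar x,\bar y$ of the length of $\bar u_i$, we take the rule saying that if $(\exists\bar y)q\in p$, then $(\exists\bar y)(q\wedge\eta_{i,j}(\bar x,\bar t))\in p$ for some $j$.
\end{enumerate}
These rules can be listed effectively, each with a level. The type of a tuple satisfying $\varphi$ obeys them.

Suppose that $p$ obeys the rules. By (a), $p$ contains $\top$, contains no inconsistent formula, and is closed under conjunction and first order consequence. If it contains a finite disjunction, then it contains a disjunct. We build quantifier-free formulas $q_0=\top,q_1,\dots$ in $\bar x$ and new variables $y_0,y_1,\dots$, each implying the previous one, and always with $(\exists\bar y)q_s\in p$. There are countably many tasks, of three kinds.
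\begin{enumerate}
\item[(i)] Given an atomic formula, conjoin it or its negation. This is possible by (a).
\item[(ii)] Given $i$ and $\bar t$, conjoin the matrix of some $\eta_{i,j}(\bar x,\bar t)$, with unused variables as witnesses. This is possible by (b) and (a).
\item[(iii)] Given $\chi\in p$, conjoin its matrix, with unused variables as witnesses. This is possible by (a).
\end{enumerate}
Regard the variables as constants. The $q_s$ generate a complete consistent quantifier-free theory. Let $\M$ be a model of it in which every element is named by a term, and let $\bar a$ be the value of $\bar x$. By (ii), $(*)$ holds, so the $R_\theta$ have their intended meaning and $\M\models\varphi(\bar a)$. By (iii), $p\subseteq\tp(\bar a)$. If $\chi\in\tp(\bar a)$, then its witnesses are named by terms, so some $q_s$ implies $\chi$. Then $(\exists\bar y)q_s\vdash\chi$, and $\chi\in p$.

For the last statement, note that the two systems together give the rules (a) and (b) for the conjunction of the two formulas $(*)$.
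\end{proof}

The second lemma is a form of the representation of quasi-Polish spaces as open images of Baire space \cite{dB,HRSS}. We allow dead ends in the tree, so we never need to know which formulas are satisfiable.

\begin{lem}\label{tree}
From a system on basic formulas in $\bar x$, we can compute a tree $T$ and finite sets $F_\sigma$, for $\sigma\in T$, with the following properties.
\begin{enumerate}
\item $F_\emptyset=\emptyset$, the sets increase along $T$, and we can compute a common level for the formulas that occur at each depth.
\item The union of the $F_\sigma$ along any infinite path obeys the system.
\item If $p$ obeys the system and $F_\sigma\subseteq p$, then $p$ is the union along some infinite path through $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
List the formulas as $(\chi_k)_{k\in\omega}$, and list the rules, with every item occurring infinitely often. A node $\sigma$ at depth $2k$ has two successors, with sets $F_\sigma$ and $F_\sigma\cup\{\chi_k\}$. For $\sigma$ at depth $2k+1$, consider the $k$th rule $F\Rightarrow\G$. If $F\not\subseteq F_\sigma$, then $\sigma$ has one successor, with set $F_\sigma$. Otherwise, it has a successor $\sigma^\frown\langle G,s\rangle$, with set $F_\sigma\cup G$, whenever $G$ enters $\G$ at stage $s$.

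The tree is computable, and (1) is clear. We get (2) because each rule is considered infinitely often. For (3), move up from $\sigma$, keeping the sets inside $p$, and adding $\chi_k$ whenever it is in $p$.
\end{proof}

We call the result of applying Lemmas \ref{rules} and \ref{tree} to $\varphi(\bar x)$ the \emph{tree of types} for $\varphi$.

The other two lemmas are not effective. They hold for any countable language, with $\tp$ denoting the finitary existential type. The first is Montalb\'an's omitting types argument \cite{Montalban}, also used in \cite{AKM}, in the generality that we need for Section 3.

\begin{lem}\label{generic}
Let $\varphi$ be a sentence of the form $(*)$, with the $\eta_{i,j}$ existential. Suppose that $\varphi$ has at least one countable model, and only countably many up to isomorphism. Then $\varphi$ has a countable model $\M$ in which every tuple $\bar d$ satisfies an existential formula $\chi_{\bar d}$ such that
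\begin{quote}
if $\bar e$ satisfies $\chi_{\bar d}$ in any countable model of $\varphi$, then $\tp(\bar e)\subseteq\tp(\bar d)$.
\end{quote}
We say that $\chi_{\bar d}$ \emph{supports} $\bar d$. It defines the orbit of $\bar d$ in $\M$.
\end{lem}

\begin{proof}
Let $(p_k)_{k\in\omega}$ list the types realized in countable models of $\varphi$. Build formulas $q_s$ as in Lemma \ref{rules}, now keeping $q_s$ satisfiable in a countable model of $\varphi$. We carry out tasks (i) and (ii). In addition, for each $k$ and each tuple of terms $\bar t$ of the appropriate length, there is a stage at which we extend $q_s$, if possible, so that it implies $\psi(\bar t)$ for some existential $\psi\notin p_k$. The resulting term model $\M$ satisfies $\varphi$.

Let $\bar d$ in $\M$ be named by $\bar t$ and have type $p_k$. At the stage $s$ devoted to $k$ and $\bar t$, the extension must have been impossible. Hence, $(\exists\bar y)(q_s\wedge\bar x=\bar t)$ supports $\bar d$.

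If $\bar e$ satisfies $\chi_{\bar d}$ in $\M$, then $\chi_{\bar e}\in\tp(\bar e)\subseteq\tp(\bar d)$, so also $\tp(\bar d)\subseteq\tp(\bar e)$. Thus, $\chi_{\bar d}$ defines the set of tuples in $\M$ with the type of $\bar d$. If $\tp(\bar d)=\tp(\bar e)$, then for each $c$, the formula $(\exists y)\chi_{\bar d,c}(\bar x,y)$ holds of $\bar e$. Therefore, equality of types has the back-and-forth property, and tuples with the same type are automorphic.
\end{proof}

\begin{lem}\label{include}
Suppose that every orbit of $\A$ has an existential definition. Let $\B$ be countable, and suppose that for every $\bar b$ in $\B$, there is $\bar a$ in $\A$, of the same length, with $\tp(\bar a)\subseteq\tp(\bar b)$. Then $\B\cong\A$.
\end{lem}

\begin{proof}
If $\tp(\bar a)\subseteq\tp(\bar b)$, then $\bar a$ and $\bar b$ agree on quantifier-free formulas. So, every existential formula satisfied in $\B$ is satisfied in $\A$.

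Let $\gamma_{\bar a}$ be an existential definition of the orbit of $\bar a$. We claim that if $\B\models\gamma_{\bar a}(\bar b)$, then $\tp(\bar b)=\tp(\bar a)$. For $\psi\in\tp(\bar b)$, the formula $\gamma_{\bar a}\wedge\psi$ is satisfied in $\A$, so $\psi\in\tp(\bar a)$. Now take $\bar a'$ with $\tp(\bar a')\subseteq\tp(\bar b)\subseteq\tp(\bar a)$. Then $\bar a$ satisfies $\gamma_{\bar a'}$, so the three types are equal. This proves the claim.

In particular, the empty tuples have the same type. Suppose $\tp(\bar a)=\tp(\bar b)$. For $c\in\A$, some $d$ satisfies $\gamma_{\bar a,c}(\bar b,d)$, and then $\tp(\bar a,c)=\tp(\bar b,d)$. For $d\in\B$, the tuple $\bar b,d$ satisfies some $\gamma_{\bar a',c'}$. Then some $c$ satisfies $\gamma_{\bar a',c'}(\bar a,c)$, and again $\tp(\bar a,c)=\tp(\bar b,d)$. Going back and forth, we get an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
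$(1)\Rightarrow(2)$. Let $\varphi$ be the Scott sentence. The orbits are definable by Theorem \ref{AKMthm}, or by Lemma \ref{generic} for $L^*$. For the systems, apply Lemma \ref{rules} to $\varphi$, regarded as a formula in $x_1,\dots,x_n$.

$(2)\Rightarrow(3)$. Apply Lemma \ref{tree} to the $n$th system, and let $\varphi_\sigma=\bigwedge F_\sigma$. Parts (1) and (3) of that lemma give the complexity bounds and (T1). By part (2), the union along an infinite path is $\tp(\bar a)$ for some $\bar a$ in $\A$. It contains a definition of the orbit of $\bar a$, which gives (T2). It also contains a disjunct of each computable $\Sigma_{<\alpha}$ formula true of $\bar a$, which gives (T3).

$(3)\Rightarrow(1)$. Take the conjunction, over all $n$ and $\sigma\in T_n$, of the sentences
\[(\forall\bar x)\Big[\varphi_\sigma(\bar x)\rightarrow\bigvee_{\sigma^\frown i\in T_n}\varphi_{\sigma^\frown i}(\bar x)\Big].\]
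Each is effectively equivalent to a computable $\Pi_{\beta+1}$ sentence with $\beta<\alpha$, so the conjunction is computable $\Pi_\alpha$. It holds in $\A$ by (T1). In any countable model $\B$, each tuple $\bar b$ satisfies all formulas on some infinite path. By (T3), $\tp(\bar a)\subseteq\tp(\bar b)$ for some $\bar a$ in $\A$. By (T1) and (T2), the orbits of $\A$ have basic definitions. Lemma \ref{include}, for $L^*$, gives $\B\cong\A$.
\end{proof}

\section{Adding parameters}

Classically, $\A$ has a $\Sigma_{\alpha+1}$ Scott sentence iff some $(\A,\bar c)$ has a $\Pi_\alpha$ Scott sentence; see \cite{Montalban} and \cite[Proposition 1.10]{AGHT}. The computable analogue is invoked in \cite[Section 2]{ACH}, with references to the classical result. However, the usual argument finds parameters over which the orbits have simple definitions, and then applies Scott's construction. This last step is not effective, since the converse of Theorem \ref{AKMthm} fails. We get around it by choosing three witnesses to the Scott sentence, generic in three different senses, and naming all of them.

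\begin{thm}\label{param}
For any countable $L$-structure $\A$ and any computable $\alpha\geq2$, the following are equivalent:
\begin{enumerate}
\item $\A$ has a computable $\Sigma_{\alpha+1}$ Scott sentence,
\item some $(\A,\bar c)$ has a computable $\Pi_\alpha$ Scott sentence,
\item some $(\A,\bar c)$ has a computable $\Sigma_{<\alpha}$ Scott tree.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main} gives $(2)\Leftrightarrow(3)$, and quantifying out the constants gives $(2)\Rightarrow(1)$. Assume (1). Passing to a disjunct true in $\A$, we have a Scott sentence $(\exists\bar x)\varphi(\bar x)$, where $\varphi$ is computable $\Pi_\alpha$. Regard $\bar x$ as constants, and put $\varphi$ in the form $(*)$. Every countable model of $\varphi$ is isomorphic to some $(\A,\bar a)$, so Lemma \ref{generic} applies.

The lemma still applies if we add countably many predicates $P$, with axioms $(\forall\bar u)[\neg P(\bar u)\leftrightarrow\bigvee_j\psi_j(\bar u)]$, where the $\psi_j$ are basic. Indeed, such axioms can be put in the form $(*)$, and each model has a unique expansion satisfying them. Below, $\tp$ always means the set of basic formulas, without the new constants or predicates.

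\medskip
\noindent\emph{Step 1}. Apply Lemma \ref{generic} with no new predicates. We get $\bar a_0$ such that every orbit of $(\A,\bar a_0)$ is defined by a basic formula with parameters $\bar a_0$.

\medskip
\noindent\emph{Step 2}. For each $\bar d$ in $\A$, add a predicate $P_{\bar d}$ whose negation is the disjunction of the basic formulas not in $\tp(\bar d)$. Thus, $P_{\bar d}(\bar u)$ says that $\tp(\bar u)\subseteq\tp(\bar d)$. Lemma \ref{generic} gives a model $(\A,\bar a_1)$ of $\varphi$ in which the tuple $\bar a_0$ from Step 1 is supported by a formula $(\exists\bar y)q(\bar x_0,\bar a_1,\bar y)$. Here $q$ is quantifier-free in the expanded language. Choose $\bar e$ with $\A\models q(\bar a_0,\bar a_1,\bar e)$.

\medskip
\noindent\textbf{Claim}: If $\B$ is countable, $\B\models\varphi(\bar b_1)$, and $\tp(\bar b_0,\bar b_1,\bar e')=\tp(\bar a_0,\bar a_1,\bar e)$, then $(\B,\bar b_0)\cong(\A,\bar a_0)$.

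\begin{proof}[Proof of Claim]
The type of a tuple determines which atomic formulas of the expanded language it satisfies. So $\B\models q(\bar b_0,\bar b_1,\bar e')$, and $\bar b_0$ satisfies the supporting formula in $(\B,\bar b_1)$. Let $\bar g'$ be any tuple in $\B$. Since $\B\cong\A$, some $\bar d$ in $\A$ has the type of $\bar b_0,\bar g'$. The existential formula $(\exists\bar w)P_{\bar d}(\bar x_0,\bar w)$ holds of $\bar b_0$, so it holds of $\bar a_0$. This means that for some $\bar g$ in $\A$,
\[\tp(\bar a_0,\bar g)\subseteq\tp(\bar b_0,\bar g').\]
By Step 1, we may apply Lemma \ref{include} to $(\A,\bar a_0)$ and $(\B,\bar b_0)$.
\end{proof}

\noindent\emph{Step 3}. The type in the Claim may be complicated, and we must describe it by a computable formula. This time, add a predicate for the negation of each basic formula. Lemma \ref{generic} gives a model $(\A,\bar a_2)$ of $\varphi$ in which the tuple $\bar a_0,\bar a_1,\bar e$ is supported by a formula
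\[(\exists\bar z)\delta(\bar x_0,\bar x_1,\bar a_2,\bar y,\bar z).\]
Replacing the new predicates by their definitions, we may regard $\delta$ as a finite Boolean combination of basic formulas. Choose a witness $\bar f$ for $\bar z$. Both basic formulas and their negations are existential in the expanded language. Hence, in any countable structure, $\varphi(\bar x_2)\wedge\delta(\bar x_0,\bar x_1,\bar x_2,\bar y,\bar z)$ implies that $\bar x_0,\bar x_1,\bar y$ has exactly the type of $\bar a_0,\bar a_1,\bar e$.

\medskip
Let $\bar c=\bar a_0,\bar a_1,\bar a_2,\bar e,\bar f$. By Step 1, there is a basic formula $\gamma(\bar x_0,\bar x_1,\bar x_2,\bar y,\bar z)$ that, with $\bar a_0$ for $\bar x_0$, defines the orbit of the rest of $\bar c$ over $\bar a_0$. The formula
\[\varphi(\bar x_1)\wedge\varphi(\bar x_2)\wedge\delta\wedge\gamma\]
is equivalent to a computable $\Pi_\alpha$ formula, and it holds of $\bar c$. Suppose that it holds of $\bar c'$ in a countable structure $\B$. By Step 3 and the Claim, there is an isomorphism from $\B$ onto $\A$ taking the first block of $\bar c'$ to $\bar a_0$. Because of $\gamma$, we can compose it with an automorphism so that it takes $\bar c'$ to $\bar c$. Thus, the formula gives a Scott sentence for $(\A,\bar c)$.
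\end{proof}

\begin{cor}\label{dsigma}
For computable $\alpha\geq2$, a countable structure $\A$ has a computable $d$-$\Sigma_\alpha$ Scott sentence iff there is a tuple $\bar c$ such that the orbit of $\bar c$ has a computable $\Sigma_\alpha$ definition and $(\A,\bar c)$ has a computable $\Sigma_{<\alpha}$ Scott tree.
\end{cor}

\begin{proof}
A computable $d$-$\Sigma_\alpha$ sentence is equivalent both to a computable $\Sigma_{\alpha+1}$ sentence and to a computable $\Pi_{\alpha+1}$ sentence. So Theorem \ref{param} gives $\bar c$, and Theorem \ref{AKMthm} gives the definition of its orbit. Conversely, let $\gamma$ define the orbit, and let $\theta(\bar c)$ be a computable $\Pi_\alpha$ Scott sentence for $(\A,\bar c)$. As in \cite{AKM}, take $(\exists\bar x)\gamma(\bar x)\wedge(\forall\bar x)(\gamma(\bar x)\rightarrow\theta(\bar x))$.
\end{proof}

\section{Ranked Scott families and the result of D.\ Miller}

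In this section, $\beta\geq1$ is computable and $\alpha=\beta+1$. We use the mind-change argument familiar from effective versions of Hausdorff's theorem on the difference hierarchy; see Selivanov \cite{Sel}.

\begin{lem}\label{guess}
Let $T$ be the tree of types for a computable $\Pi_{\beta+1}$ formula $\varphi(\bar x)$. Let $g:T\to\omega$ be computable and eventually constant along every infinite path. Then we can compute a set $W\subseteq T$, containing the root, and a well ordering $\prec$ of $W$, with the following property. If $\bar a$ satisfies $\varphi$ in a countable structure, and $\sigma\in W$ is $\prec$-least with $F_\sigma\subseteq\tp(\bar a)$, then $g(\sigma)$ is the limit of $g$ along a path with union $\tp(\bar a)$.
\end{lem}

\begin{proof}
Let $W$ consist of the root and the nodes at which $g$ differs from its value at the predecessor. Identify each member of $W$ with the sequence of its non-empty initial segments that lie in $W$. These sequences form a computable tree with no infinite path. Its Kleene--Brouwer ordering is a computable well ordering $\prec$ of $W$ in which proper extensions come earlier.

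Given $\bar a$ and $\sigma$, Lemma \ref{tree} gives a path through $\sigma$ with union $\tp(\bar a)$. By minimality, no later node on this path is in $W$. So $g$ is constant on the path from $\sigma$ on.
\end{proof}

\subsection{Ranked Scott families}

\begin{defn}
A \emph{ranked $\Sigma_\beta$ Scott family} for $\A$ is a computable sequence of pairs $(\gamma_i,r_i)$, where $\gamma_i$ is a computable $\Sigma_\beta$ formula and the \emph{rank} $r_i$ is an element of a fixed computable well ordering, such that
\begin{enumerate}
\item every tuple $\bar a$ satisfies some $\gamma_i$, and
\item among the $\gamma_i$ true of $\bar a$, each one of least rank defines the orbit of $\bar a$.
\end{enumerate}
\end{defn}

When there is only one rank, this is a c.e.\ Scott family, as in the sufficient condition from \cite{AKM}. For many structures, allowing more ranks makes that condition necessary.

\begin{thm}\label{ranked}
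For a computable structure $\A$, the following are equivalent:
\begin{enumerate}
\item $\A$ has a ranked $\Sigma_\beta$ Scott family,
\item $\A$ has a computable $\Pi_{\beta+1}$ Scott sentence and a c.e.\ Scott family of computable $\Sigma_{\beta+1}$ formulas.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\lambda_i$ be the disjunction of the $\gamma_j$ with the same variables as $\gamma_i$ and smaller rank. The formulas $\gamma_i\wedge neg(\lambda_i)$ form the required Scott family.

The set of computable $\Sigma_\beta$ sentences true in $\A$ is $\Sigma^0_\beta$. So, from any computable $\Sigma_\beta$ sentence $\chi$, we can find a computable $\Sigma_\beta$ sentence $\tau_\chi$, built from $\top$ and $\bot$, that is true iff $\A\models\chi$ (see \cite[Chapter 7]{AK}). Take the conjunction of the following:
\begin{enumerate}
\item[(i)] $\chi\leftrightarrow\tau_\chi$, for each computable $\Sigma_\beta$ sentence $\chi$,
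\item[(ii)] the sentences saying that every $n$-tuple satisfies some $\gamma_i$,
\item[(iii)] $(\exists\bar x)(\gamma_i\wedge\psi)\rightarrow(\forall\bar x)(\gamma_i\rightarrow(\psi\vee\lambda_i))$, for each $i$ and each basic $\psi(\bar x)$.
\end{enumerate}
This is equivalent to a computable $\Pi_{\beta+1}$ sentence. It holds in $\A$. For (iii), note that if $\bar a$ satisfies $\gamma_i$ and not $\lambda_i$, then $\gamma_i$ defines the orbit of $\bar a$.

Let $\bar b$ be a tuple in a countable model $\B$, and take $\gamma_i$ of least rank true of $\bar b$. By (i), some $\bar a$ in $\A$ satisfies $\gamma_i$. For $\psi\in\tp(\bar a)$, (i) gives $\B\models(\exists\bar x)(\gamma_i\wedge\psi)$, and then (iii) gives $\psi\in\tp(\bar b)$. By Lemma \ref{include}, $\B\cong\A$.

$(2)\Rightarrow(1)$. Fix the length of $\bar x$. Splitting disjunctions, we may suppose that the members of the Scott family have the form $(\exists\bar y)\pi(\bar x,\bar y)$, with $\pi$ computable $\Pi_\beta$. For each such $\pi$ and each basic $\chi(\bar x,\bar y)$, form the pair
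\[\psi=(\exists\bar y)\chi,\qquad \varepsilon=(\exists\bar x\bar y)(\chi\wedge neg(\pi)).\]
List these pairs as $(\psi_j,\varepsilon_j)$, writing $\varepsilon_j$ as a c.e.\ disjunction of basic sentences. If $\varepsilon_j$ is false in $\A$, then $\psi_j$ holds on at most one orbit. Each $\bar a$ satisfies some $\psi_j$ with $\varepsilon_j$ false. To see this, take $\pi$ and $\bar b$ with $\A\models\pi(\bar a,\bar b)$, and let $\chi$ define the orbit of $\bar a,\bar b$. Write $j(\bar a)$ for the least such $j$.

Let $T$ be the tree of types for the Scott sentence, regarded as a formula in $\bar x$. For $\sigma\in T$, look for the least $j<|\sigma|$ such that $F_\sigma$ contains $\psi_j$ but contains no disjunct of $\varepsilon_j$ enumerated within $|\sigma|$ steps. Let $g(\sigma)=j+1$ if there is such a $j$, and $g(\sigma)=0$ otherwise. Every infinite path has union $\tp(\bar a)$ for some $\bar a$, and along it $g$ converges to $j(\bar a)+1$.

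Take $W$ from Lemma \ref{guess}, and use the pairs $(\bigwedge F_\sigma,\sigma)$ for $\sigma\in W$. If $\sigma$ is least with $F_\sigma\subseteq\tp(\bar a)$, then $g(\sigma)=j(\bar a)+1$. So $\psi_{j(\bar a)}\in F_\sigma$, and $\bigwedge F_\sigma$ defines the orbit of $\bar a$. The construction is uniform in the length of $\bar x$, so we may take the sum of the well orderings.
\end{proof}

\begin{cor}\label{rigid}
Let $\A$ be computable. Suppose that $\A$ is rigid, or that $\beta$ is a limit ordinal, or that $\beta=1$ and the existential diagram of $\A$ is computable. Then $\A$ has a computable $\Pi_{\beta+1}$ Scott sentence iff it has a ranked $\Sigma_\beta$ Scott family.
\end{cor}

\begin{proof}
Suppose that $\A$ has such a sentence, so that its orbits have basic definitions. It is enough to find, effectively in a basic $\psi$, a computable $\Pi_\beta$ sentence $\kappa_\psi$ that is true in $\A$ iff $\psi$ holds on at most one orbit. The formulas $\psi\wedge\kappa_\psi$ then give the Scott family in Theorem \ref{ranked}(2).

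In the rigid case, $\kappa_\psi$ says that at most one tuple satisfies $\psi$. In the limit case, it says that any two tuples satisfying $\psi$ agree on all basic formulas. This is computable $\Pi_\beta$ because basic formulas are now $\Sigma_{<\beta}$. In the third case, the same agreement is a $\Pi^0_1$ property of $\psi$, which we express by a computable conjunction of $\top$'s and $\bot$'s.
\end{proof}

\subsection{Separation}

D.\ Miller \cite{DMiller} separated disjoint $\Pi_{\beta+1}$ classes by transfinite differences of $\Sigma_\beta$ classes. For computable $\Pi_{\beta+1}$ classes, the separator obtained in \cite{AKM} is a countable union of computable $d$-$\Sigma_\beta$ classes, with no claim that the union is effective. We make the whole separator computable, and we find it uniformly.

\begin{thm}\label{sep}
Let $\varphi$ and $\psi$ be computable $\Pi_{\beta+1}$ sentences with no common countable model. From these, we can effectively find a computable well ordering $(W,\prec)$, a computable set $C\subseteq W$, and uniformly computable $\Sigma_\beta$ sentences $\delta_w$, such that
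\[\bigvee_{w\in C}\Big(\delta_w\wedge\bigwedge_{v\prec w}neg(\delta_v)\Big)\]
holds in every countable model of $\varphi$ and in no countable model of $\psi$. Its negation is equivalent to the same disjunction over $W\setminus C$. In particular, the separator is both computable $\Sigma_{\beta+1}$ and computable $\Pi_{\beta+1}$.
\end{thm}

\begin{proof}
Let $T$ be the tree of types for $\varphi\vee\psi$, written as a computable $\Pi_{\beta+1}$ sentence. For $\sigma\in T$, let $m_\varphi(\sigma)$ be the largest $m\leq|\sigma|$ such that $F_\sigma$ obeys the first $m$ rules for $\varphi$, with their right sides enumerated for $|\sigma|$ steps. Define $m_\psi$ in the same way. Let $g(\sigma)=1$ if $m_\varphi(\sigma)>m_\psi(\sigma)$, and $g(\sigma)=0$ otherwise.

Along a path with union $p$, $m_\varphi$ tends to infinity if $p$ obeys the system for $\varphi$, and it is bounded otherwise. The same holds for $\psi$. By Lemma \ref{rules}, $p$ obeys exactly one of the two systems. So $g$ converges, with limit $1$ iff $p$ obeys the system for $\varphi$.

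Take $(W,\prec)$ from Lemma \ref{guess}, let $\delta_\sigma=\bigwedge F_\sigma$, and let $C=\{\sigma\in W:g(\sigma)=1\}$. Since $\delta_\emptyset=\top$, every structure has a least $\sigma$ for which $\delta_\sigma$ holds. By the lemma, $\sigma\in C$ for models of $\varphi$, and $\sigma\notin C$ for models of $\psi$.
\end{proof}

\section{Examples}

One might hope that Corollary \ref{rigid} holds for all computable structures, that (T3) can be dropped, or that the well-foundedness in (T2) has a fixed computable bound. We refute all three, with $\alpha=2$. The graphs, and the method of waiting for a requirement to be verified before adding a label, follow \cite{ACH}.

The \emph{flower} of $X\subseteq\omega$ is the directed graph consisting of a \emph{center}, marked by a loop, and one cycle of length $k+2$ through the center for each \emph{label} $k\in X$. The cycles are otherwise disjoint. For a non-empty uniformly c.e.\ family $\F$, let $G(\F)$ be the disjoint union of infinitely many flowers of each $X\in\F$. This graph has a computable copy. We call $\F$ \emph{discrete} if each member has a finite subset contained in no other member.

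The \emph{shape} of a tuple records which entries lie in the same flower, and the position of each entry in its flower. The shape and the label sets of these flowers determine the orbit. So, if $\F$ is discrete, then all orbits of $G(\F)$ have existential definitions.

\begin{lem}\label{flower}
For a discrete uniformly c.e.\ family $\F$, the graph $G(\F)$ has a computable $\Pi_2$ Scott sentence iff there is a system such that every member of $\F$ obeys it, and every set obeying it includes a member of $\F$.
\end{lem}

\begin{proof}
$\Rightarrow$ Let $\bigwedge_i(\forall\bar u_i)\psi_i$ be the Scott sentence. Let $G_X$ be $G(\F)$ with an extra flower of $X$, regarded as a substructure of the computable graph $G_\omega$. Then $G_X\cong G(\F)$ iff $X\in\F$. For each $i$ and $\bar b$ in $G_\omega$, take the rule $F\Rightarrow\G$, where $F$ is least such that $\bar b$ lies in $G_F$, and $\G$ consists of the finite $H\supseteq F$ with $G_H\models\psi_i(\bar b)$. A set $X$ obeys these rules iff $G_X$ satisfies the Scott sentence, that is, iff $X\in\F$.

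$\Leftarrow$ A computable $\Pi_2$ sentence can say the following.
\begin{enumerate}
\item[(i)] Every finite substructure embeds in $G(\{\omega\})$, and every vertex is a center or lies on a cycle through a center.
\item[(ii)] For each finite $F$, if $F$ is contained in a member of $\F$, then infinitely many centers carry all labels in $F$, and otherwise none does.
\item[(iii)] The label set of every center obeys the system.
\end{enumerate}
By (i), a model is a disjoint union of flowers. By (iii), each label set $X$ includes some $Y\in\F$. By (ii) and discreteness, every finite subset of $X$ is contained in $Y$, so $X=Y$. By (ii) and discreteness again, each member of $\F$ occurs infinitely often.
\end{proof}

Below, differently named labels are distinct numbers, computed from their subscripts.

\begin{prop}
There is a computable graph with a computable $\Pi_2$ Scott sentence but no ranked $\Sigma_1$ Scott family.
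\end{prop}

\begin{proof}
Let $n_e\leq\omega$ be the size of the $e$th c.e.\ set. With $k$ ranging over $\omega$, let
\[X_e=\{u_e\}\cup\{a_{e,k}:k\leq n_e\}\cup\{b_{e,k}:k<n_e\},\]
and define $Y_e$ by interchanging $a$ and $b$. The family of all $X_e$ and $Y_e$ is uniformly c.e.\ and discrete. Take the rules saying that some $u_e$ is present, that $u_e$ requires $a_{e,k}$ or $b_{e,k}$ when $k\leq n_e$, and that $u_e$ requires both when $k<n_e$. By Lemma \ref{flower}, the graph has a computable $\Pi_2$ Scott sentence.

Since $X_e=Y_e$ iff $n_e=\omega$, the relation of being automorphic is $\Pi^0_2$-hard in the natural computable copy. A c.e.\ Scott family of computable $\Sigma_2$ formulas would make it $\Sigma^0_2$. Now apply Theorem \ref{ranked}.
\end{proof}

\begin{prop}
There is a computable graph with no computable $\Pi_2$ Scott sentence that has trees of computable $\Sigma_1$ formulas satisfying all of Definition \ref{treedef} except {\rm(T3)}.
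\end{prop}

\begin{proof}
List the partial computable sequences of rules. Let $Y_{e,k}=\{u_e,m_{e,0},\dots,m_{e,k}\}$. Consider the c.e.\ condition that the first $k$ rules of the $e$th sequence are defined and are obeyed by $Y_{e,k}$. Let $k_e$ be the least $k$ for which this fails, or $\omega$ if there is none. Then $k_e$ is the supremum of a computable non-decreasing sequence of numbers $k(e,s)$. Let $\F$ consist of the sets
\[X_e=\{u_e,\ell_e\}\cup\{m_{e,k}:k<k_e\},\]
together with the sets $Y_{e,k_e}$ for finite $k_e$. This family is discrete. It is uniformly c.e., since we can start listing $Y_{e,k}$ on seeing that $k\leq k_e$, and enlarge it to $X_e$ on seeing that $k<k_e$.

Suppose that the $e$th sequence is a system obeyed by all members of $\F$. Then $k_e=\omega$. So $\bigcup_kY_{e,k}$ obeys the system, but it includes no member of $\F$. By Lemma \ref{flower}, $G(\F)$ has no computable $\Pi_2$ Scott sentence.

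We describe the trees. A node at depth $1$ specifies a shape, and a label $u_e$ for each flower involved. Passing from depth $s\geq1$ to depth $s+1$, we add, for each of these flowers, one of the labels $\ell_e$ and $m_{e,k(e,s)}$, in all possible ways. Every member of $\F$ containing $u_e$ contains one of these two labels, so (T1) holds. If $k_e=\omega$, then $u_e$ already determines the label set. Otherwise, for large $s$, each of the two labels determines it. So (T2) holds.
\end{proof}

In a Scott tree, the nodes of $T_n$ whose formulas meet at least two orbits form a tree with no infinite path. We call the supremum of the ranks of these trees the \emph{height}. Membership in them is uniformly $\Sigma^1_1$, since it says that in some model of the Scott sentence, two tuples with different types satisfy the formula. By $\Sigma^1_1$-boundedness, the height is a computable ordinal.

\begin{prop}
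For each computable ordinal $\eta$, there is a computable graph with a computable $\Pi_2$ Scott sentence, all of whose computable $\Sigma_1$ Scott trees have height at least $\eta$.
\end{prop}

\begin{proof}
Take a computable tree $U$ with no infinite path, whose non-terminal nodes form a tree of rank at least $\eta$. List the partial computable candidates for a tree $T_1$ with computable $\Sigma_1$ formulas $\varphi_t(x)$. We enumerate $\F$ and build $G(\F)$ at the same time.

To \emph{create} $(e,\sigma)$, where $\sigma\in U$, we start a set $X_{e,\sigma}=\{c_{e,\tau}:\tau\subseteq\sigma\}$, with new flowers, and we designate the center $a_{e,\sigma}$ of one of them. To \emph{open} $(e,\sigma)$, we add $d_{e,\sigma}$ to $X_{e,\sigma}$ and create $(e,\sigma^\frown i)$ for all $\sigma^\frown i\in U$. Each $(e,\emptyset)$ is created and opened unconditionally, and we put $t(e,\emptyset)=\emptyset$. Once $(e,\sigma^\frown i)$ is created, we search the $e$th candidate for an immediate successor $t$ of $t(e,\sigma)$ such that $\varphi_t(a_{e,\sigma^\frown i})$ holds in the finite graph built so far. If we find one, we put $t(e,\sigma^\frown i)=t$ and open $(e,\sigma^\frown i)$.

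The family is discrete, since $X_{e,\sigma}$ is singled out by $d_{e,\sigma}$ if $(e,\sigma)$ is opened, and by $c_{e,\sigma}$ if not. Take the rules saying that some $c_{e,\emptyset}$ is present, and, for opened $(e,\sigma)$, that $c_{e,\sigma}$ requires $d_{e,\sigma}$ or some $c_{e,\sigma^\frown i}$ with $\sigma^\frown i\in U$. The members of $\F$ obey these rules. Since $U$ has no infinite path, any set obeying them includes a member of $\F$. So Lemma \ref{flower} gives a computable $\Pi_2$ Scott sentence.

Suppose that the $e$th candidate is the tree $T_1$ of a Scott tree. If $(e,\sigma)$ is opened, then $\varphi_{t(e,\sigma)}$ holds of each $a_{e,\sigma^\frown i}$. This is trivial for $\sigma=\emptyset$. Otherwise, the finite graph that verified the formula for $a_{e,\sigma}$ embeds in $G(\F)$ by moving its part in the flower of $a_{e,\sigma}$ into the flower of $a_{e,\sigma^\frown i}$, and fixing the rest. By (T1), the search for $(e,\sigma^\frown i)$ then succeeds. By induction, all $(e,\sigma)$ are opened.

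For non-terminal $\sigma$, the formula $\varphi_{t(e,\sigma)}$ holds of $a_{e,\sigma}$ and of some $a_{e,\sigma^\frown i}$, which are not automorphic. The map $\sigma\mapsto t(e,\sigma)$ preserves proper extension, so the height is at least $\eta$.
\end{proof}

If $U$ has an infinite path, then the same construction gives a computable graph with existentially definable orbits for which (T1) and (T2) cannot both hold. Thus, even without (T3), the conclusion of Theorem \ref{main} is strictly stronger than that of Theorem \ref{AKMthm}.

\section{Finitely generated groups}

By \cite{AKM}, a \emph{computable} finitely generated group has a computable $d$-$\Sigma_2$ Scott sentence just when a generating tuple has an orbit with a computable $\Pi_1$ definition. We now treat all finitely generated groups. Recall that a set is a \emph{$\Pi^0_2$ singleton} if it is the only member of some $\Pi^0_2$ subset of $2^\omega$. Every computable set is one.

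\begin{thm}
Let $G$ be a group generated by a finite tuple $\bar a$.
\begin{enumerate}
\item $G$ has a computable $\Sigma_3$ Scott sentence iff the word problem for $\bar a$ is a $\Pi^0_2$ singleton.
\item $G$ has a computable $d$-$\Sigma_2$ Scott sentence iff the word problem for $\bar a$ is a $\Pi^0_2$ singleton and the orbit of $\bar a$ has a computable $\Pi_1$ definition.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose that $G$ has a computable $\Sigma_3$ Scott sentence. By Theorem \ref{param}, some $(G,\bar c)$ has a computable $\Pi_2$ Scott sentence $\theta(\bar c)$. Let $\gamma(\bar c,\bar x)$ be an existential definition of the orbit of $\bar a$ over $\bar c$, and take words $\bar w$ with $\bar c=\bar w(\bar a)$. Then $\theta(\bar w(\bar x))\wedge\gamma(\bar w(\bar x),\bar x)$ characterizes $(G,\bar a)$. Consider the normal subgroups $N$ of the free group $F(\bar x)$ such that the generators satisfy this formula in $F(\bar x)/N$. They form a $\Pi^0_2$ class, whose only member is the word problem for $\bar a$.

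Conversely, a $\Pi^0_2$ definition of the word problem translates into a formula $\bigwedge_m\bigvee_k q_{m,k}(\bar x)$, where the $q_{m,k}$ are computably listed finite conjunctions of equations and inequations. Adding the group axioms and the statement that $\bar x$ generates, we get a computable $\Pi_2$ Scott sentence for $(G,\bar a)$, and so a computable $\Sigma_3$ one for $G$.

(2) Suppose that $G$ has a computable $d$-$\Sigma_2$ Scott sentence. Then (1) applies. By Theorem \ref{AKMthm}, the orbit of $\bar a$ is defined by some $(\exists\bar y)\pi(\bar x,\bar y)$ with $\pi$ computable $\Pi_1$. As in \cite{AKM}, we remove the quantifier by substituting words that name a witness for $\bar a$. The converse follows from the Scott sentence for $(G,\bar a)$ found in (1), with Theorem \ref{main} and Corollary \ref{dsigma}.
\end{proof}

\section{Problems}

\begin{enumerate}
\item Which ordinals occur as the least height of a computable $\Sigma_1$ Scott tree for a computable structure?
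\item Does the equivalence in Corollary \ref{rigid} hold, for every computable $\beta\geq 1$, for all computable linear orderings, or for all computable Boolean algebras?
\end{enumerate}

\end{document}
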